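\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\idx}{idx}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{KZ-type equations and their boundary equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a semisimple KZ-type equation in $n+1$ points is determined, up to finitely many possibilities, by one residue matrix and $\binom n2$ Fuchsian systems with three singular points lying on its boundary. None of these systems can be omitted.
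We deduce a bound for the number of accessory parameters and a numerical criterion for rigidity, valid for any rank and any number of variables.
The underlying result concerns arbitrary linear representations of the pure braid group in characteristic zero. All their eigenvalues are integral over the characteristic polynomials of the elements of one cyclic subgroup and $\binom n2$ subgroups with two generators.
For a semisimple representation, these subgroups also decide whether the image is bounded and whether it is finite.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
The subject of this paper is the KZ-type equation
\begin{equation}\label{eq:KZ}
 \M:\ \frac{\partial u}{\partial x_i}=\sum_{\substack{0\le\nu\le n\\ \nu\ne i}}\frac{A_{i\nu}}{x_i-x_\nu}\,u\qquad(i=0,\dots,n),
\end{equation}
where $n\ge2$ and the constant $N\times N$ matrices $A_{ij}=A_{ji}$ satisfy the integrability condition.
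For $n=2$ it amounts to a Fuchsian system with three singular points.
For $n\ge 3$ the class contains the systems for Appell's $F_1$, $F_2$, $F_3$ and Lauricella's $F_D$.

In one variable, Katz \cite{Ka} computes the number of accessory parameters of an irreducible Fuchsian system from its local data. It equals $2-\idx$, where $\idx$ is the index of rigidity.
Haraoka \cite{Ha} extended Katz's middle convolution to \eqref{eq:KZ}, and Oshima \cite{Os} introduced the appropriate local data, the \emph{spectra} of $\M$.
One would like to read off from the spectra that $\M$ is rigid.
Katz's index in a single variable does not serve this purpose.
Matsubara-Heo and Oshima \cite{MO} construct KZ-type equations, satisfied by series $F_{p,q,r}(x,y)$, whose index is negative in both variables when $p,q,r>1$.
They nevertheless solve the connection problem, by passing to ordinary differential equations on the boundary.
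They expect these equations and their analogues in more variables to be rigid, and point out that a good notion of a rigid system is missing.

We show that the boundary controls every KZ-type equation.
Consider the $\binom n2$ pairs of matrices
\begin{equation}\label{eq:pairs}
 \bigl(A_{0j}+A_{1j}+\cdots+A_{i-1,j},\ A_{ij}\bigr)\qquad(1\le i<j\le n).
\end{equation}
Each is the pair of residues of a Fuchsian system with three singular points, and it splits into blocks which we call \emph{boundary equations}.
We prove that the map sending a semisimple equation $\M$ to the eigenvalues of $A_{01}$ and the semisimplified pairs \eqref{eq:pairs} is a \emph{finite morphism} (Theorem~\ref{thm:KZ}).
Thus the parameters which would normally be needed to glue the boundary equations together are never free.
When the residues are diagonalizable and the boundary equations $\N$ are irreducible, it follows that
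\begin{equation}\label{eq:bound}
 \#\{\text{accessory parameters of }\M\}\ \le\ \sum_{\N}\,(2-\idx\N)
\end{equation}
(Theorem~\ref{thm:rigid}).
The right-hand side depends only on the spectra of $\M$.
If it vanishes, only finitely many semisimple equations with diagonalizable residues have these spectra.

These statements are derived from a theorem on the pure braid group.
The residue $A_{01}$ corresponds to a cyclic subgroup, and each pair \eqref{eq:pairs} to a subgroup with two generators.
We prove that, in any representation in characteristic zero, every eigenvalue is integral over the ring generated by the coefficients of the characteristic polynomials on these subgroups (Theorem~\ref{thm:int}).
In particular the character variety of the pure braid group is finite over the product of their character varieties.
Moreover a semisimple representation is unitary, or has finite image, as soon as these subgroups have bounded, or finite, image.
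There is a corresponding result for the finite braid group orbits attached to algebraic solutions of Schlesinger's equations.

The proof uses equivariant pluriharmonic maps to symmetric spaces and buildings.
Their existence is due to Mochizuki \cite{M2} and to Brotbek, Daskalopoulos, Deng and Mese \cite{BDDM}.
The energy of such a map along a line in the direction of one variable does not depend on the line.
We let the line degenerate into pairs of pants and show that the energy tends to zero.
Related ideas are known for compact varieties.
In connection with a question of Nori, Lasell and Ramachandran \cite{LR} and Zuo \cite{Zu} control semisimple representations on a singular curve by their restrictions to its normalized components.
To\v si\'c \cite{To} studies families of closed surfaces on which the energy is constant.
Here the components lie at infinity, and the curves along which they are joined carry non-trivial monodromy.

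We state the limits of the results.
The criterion given by \eqref{eq:bound} is sufficient for rigidity, and we do not claim that it is necessary.
It leaves a finite ambiguity.
It also does not construct rigid equations from the trivial one, as Katz's algorithm does in one variable.

The paper is arranged in the following way.
In \S\ref{sec:bdry} we define the boundary equations and the boundary subgroups.
In \S\ref{sec:fix} we prove the boundedness theorem over local fields.
In \S\ref{sec:braid} we apply it to representations of the pure braid group.
In \S\ref{sec:KZ} we return to \eqref{eq:KZ}, prove \eqref{eq:bound}, and treat $F_{p,q,r}$ and the KZ equations attached to the symmetric group.

\section{The boundary of a KZ-type equation}\label{sec:bdry}
\subsection{Boundary equations}
For $K\subset\{0,\dots,n\}$ and $j\notin K$ put
\[
 A_K=\sum_{i,i'\in K,\ i<i'}A_{ii'},\qquad
 A_{K,j}=\sum_{i\in K}A_{ij}=A_{K\cup\{j\}}-A_K .
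\]
The integrability condition says that $[A_K,A_{K'}]=0$ whenever $K$ and $K'$ are disjoint or nested.
We call the $A_K$ the residues of $\M$.
We call $\M$ \emph{semisimple} if $\C^N$ is a semisimple module over the algebra generated by the $A_{ij}$.
Two equations are isomorphic if their matrices are simultaneously conjugate.

Following \cite{Os}, a \emph{tournament} on a finite set is a maximal family of subsets with at least two elements, any two of which are disjoint or nested.
Each member is the disjoint union of two sets $I$ and $J$, each a singleton or a member, and we call $\{I,J\}$ a \emph{game}.
The \emph{spectra} of $\M$ are the simultaneous eigenvalues, with multiplicities, of the commuting families $(A_K)_{K\in\T}$, for all tournaments $\T$ on $\{0,\dots,n\}$.

Throughout the paper we fix, for each $j=2,\dots,n$, an arbitrary tournament $\T_j$ on $\{0,\dots,j-1\}$.
It has $j-1$ games.
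We write $g=(I,J,j)$ for a game of $\T_j$, so there are $\binom n2$ games in all.
The choice $\T_j=\{\{0,1\},\{0,1,2\},\dots\}$ gives the pairs \eqref{eq:pairs}.

For $g=(I,J,j)$ let $\mathcal C_g$ be the family consisting of
\begin{itemize}
\item the members of $\T_j$ which do not contain $I\cup J$,
\item the sets $K\cup\{j\}$ with $K\in\T_j$ and $K\supset I\cup J$,
\item the sets $\{0,\dots,l\}$ with $j<l\le n$.
\end{itemize}
Adding any one of $I\cup\{j\}$, $J\cup\{j\}$ and $I\cup J$ to $\mathcal C_g$ gives a tournament on $\{0,\dots,n\}$.
Hence $A_{I,j}$ and $A_{J,j}$ commute with $A_K$ for all $K\in\mathcal C_g$.

\begin{defn}
The \emph{boundary system} of the game $g=(I,J,j)$ is
\[
 \N_g:\ \frac{du}{dz}=\Bigl(\frac{A_{I,j}}{z}+\frac{A_{J,j}}{z-1}\Bigr)u .
\]
Its restrictions $\N_{g,\lambda}$ to the simultaneous generalized eigenspaces of $(A_K)_{K\in\mathcal C_g}$ are the \emph{boundary equations}.
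\end{defn}

The residues of $\N_g$ at $0$, $1$ and $\infty$ are
\[
 A_{I\cup\{j\}}-A_I,\qquad A_{J\cup\{j\}}-A_J,\qquad A_{I\cup J}-A_{I\cup J\cup\{j\}} .
\]
So the Riemann scheme of each $\N_{g,\lambda}$ is determined by the spectra of $\M$.
For $n=3$ these are the boundary equations considered in \cite[\S5]{MO}.

\subsection{Boundary subgroups}\label{sec:sub}
Let $X_j\subset\C^{j+1}$ be the space of configurations of distinct points $(x_0,\dots,x_j)$, and let $\Gamma_j=\pi_1(X_j)$ be the pure braid group on $j+1$ strands.
The fiber of $X_j\to X_{j-1}$ over $b=(x_0,\dots,x_{j-1})$ is
\[
 C_b=\C\setminus\{x_0,\dots,x_{j-1}\},
\]
and its fundamental group $F_j$ is free.
Placing $x_j$ far away defines a section, so that
\begin{equation}\label{eq:semi}
 \Gamma_j=F_j\rtimes\Gamma_{j-1},\qquad \Gamma_1=F_1\simeq\Z,\qquad \Gamma_n=F_nF_{n-1}\cdots F_1 .
\end{equation}

Choose $b_1\in X_{j-1}$ and disjoint round circles $c_K$, one for each $K\in\T_j$ other than $\{0,\dots,j-1\}$, such that $c_K$ encloses exactly the points $x_i$ with $i\in K$.
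The circles cut $C_{b_1}$ into pairs of pants $\Pi_g$, one for each game of $\T_j$.
Every puncture of $C_{b_1}$, including $\infty$, is an end of one of them.

\begin{defn}
The \emph{boundary subgroups} of $\Gamma_n$ are $H_0=\Gamma_1$ and the groups $H_g=\pi_1(\Pi_g)\subset F_j$.
\end{defn}

Each $H_g$ has two generators. It matters only up to conjugacy.

For $0<\delta\le1$, contract the disc bounded by each $c_K$, with everything in it, by the factor $\delta$ towards its center.
This gives a path $b_\delta$ in $X_{j-1}$.
The Riemann surface $C_{b_\delta}$ is obtained from $C_{b_1}$ by inserting along each $c_K$ a flat cylinder of circumference $2\pi$ and length $\log(1/\delta)$.

\begin{lem}\label{lem:limit}
Let $\rho$ be the monodromy representation of $\M$, and let $h\in H_g$.
Then $\rho(h)$ has the same characteristic polynomial as the monodromy of $\N_g$ along the corresponding loop in $\C\setminus\{0,1\}$.
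\end{lem}
\begin{proof}
Let $g=(I,J,j)$ and consider the equation for $x_j$ over $b_\delta$, with $x_{j+1},\dots,x_n$ far away.
After an affine change of $x_j$, as $\delta\to0$ the points of $I$ tend to $0$, those of $J$ tend to $1$, and all the others tend to $\infty$.
The coefficient of the equation therefore converges to that of $\N_g$, uniformly on compact subsets of $\C\setminus\{0,1\}$.
The conjugacy class of the monodromy along $h$ does not depend on $\delta$, and we may pass to the limit in its characteristic polynomial.
\end{proof}

In the same way, the eigenvalues of $\rho$ on a generator of $H_0$ are those of $\exp(2\pi\sqrt{-1}A_{01})$.

\section{Boundedness over local fields}\label{sec:fix}
\subsection{Pluriharmonic maps}
Fix $j\ge2$ and a subgroup $\Gamma'\subset\Gamma_j$ of finite index.
Let $X'\to X_j$ be the corresponding cover and $\tilde X$ the universal cover.
Let $C'_b\subset X'$ be the inverse image of $C_b$. It may be disconnected.
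We treat two cases together.
\begin{itemize}
\item[(A)] $\rho:\Gamma'\to\GL_N(\C)$ is semisimple, and $\Delta=\GL_N(\C)/U(N)$.
\item[(B)] $G$ is a split simple adjoint group over a finite extension $k$ of $\Q_p$, the representation $\rho:\Gamma'\to G(k)$ has Zariski dense image, and $\Delta$ is the Bruhat--Tits building of $G$.
\end{itemize}
In both cases $\Delta$ is a complete CAT(0) space, and a subgroup is bounded if and only if it fixes a point of $\Delta$.
We assume that
\begin{equation}\label{eq:hyp}
 \rho(\Gamma'\cap\gamma H_g\gamma^{-1})\text{ is bounded for all }\gamma\in\Gamma_j\text{ and all games $g$ of }\T_j .
\end{equation}
In particular, the monodromy around each puncture of $C'_b$ fixes a point of $\Delta$.
We use the following known results.

\smallskip\noindent
\emph{Case} (A).
There is a $\rho$-equivariant pluriharmonic map $f:\tilde X\to\Delta$, given by a tame pure imaginary harmonic metric \cite{M2}.
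Suppose that the monodromy around a smooth boundary divisor $w=0$ has eigenvalues of absolute value one.
Then the residue of the Higgs field along it is nilpotent.
By the main estimate of \cite{Si,M1}, $df$ is bounded near the divisor with respect to the metric
\begin{equation}\label{eq:poin}
 \frac{|dw|^2}{|w|^2\log^2|w|}+|db|^2,
\end{equation}
where $b$ stands for the remaining coordinates.

\smallskip\noindent
\emph{Case} (B).
There is a $\rho$-equivariant, locally Lipschitz, pluriharmonic map $f:\tilde X\to\Delta$ whose restriction to every smooth algebraic curve is harmonic with logarithmic energy growth \cite[Theorem~A]{BDDM}.
The restriction thus has finite energy if the monodromy around each puncture fixes a point.
Outside a closed set of measure zero, $f$ locally takes values in an apartment \cite{GS}.
There it defines the holomorphic forms $\partial(\alpha\circ f)$, where $\alpha$ runs over the roots of $G$.
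These forms are algebraic in the following sense (\cite{BDDM}, \cite[\S3]{CDY}, \cite[Theorem~C]{DM}).
There are a smooth variety $Y$, a dominant generically finite morphism $Y\to X'$, and regular $1$-forms $\eta_\alpha$ on $Y$ which, as an unordered family, are the pull-backs of the $\partial(\alpha\circ f)$.

\smallskip
In both cases the restriction of $f$ to $C'_b$ is harmonic and has finite energy.
We denote this energy by $E(b)$.

\subsection{The energy of the fibers}
\begin{lem}\label{lem:const}
There is a constant $E_0$ such that $E(b)=E_0$ for almost all $b\in X_{j-1}$.
\end{lem}
\begin{proof}
In case (A), the energy density along complex curves is a $(1,1)$-form $e$ on $X'$, which is closed because $f$ is pluriharmonic.
Join two points of $X_{j-1}$ by a path.
From the fibers over the path remove the discs $|w|<r$ around the punctures, where $w=x_j-x_i$ or $w=1/x_j$, and apply Stokes' theorem.
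In the metric \eqref{eq:poin} the tubes $|w|=r$ have area $O(1/|\log r|)$, and $e$ is bounded.
Letting $r\to0$, we see that $E$ takes the same value at the two points.

In case (B), the sum $\sum_\alpha\alpha^2$ is a positive multiple of the Euclidean form on an apartment, since the root system is irreducible.
Shrink $Y$, and replace $X_{j-1}$ by a dense Zariski open subset $B$.
We may then assume that $Y\to B$ is a locally trivial bundle of punctured compact Riemann surfaces $Y_b$, and that the degree of $Y_b\to C'_b$ is constant.
By Fubini's theorem there is $c>0$ such that
\[
 E(b)=c\sum_\alpha\int_{Y_b}\sqrt{-1}\,\eta_\alpha\wedge\overline{\eta_\alpha}
\]
for almost all $b\in B$.
For these $b$ the forms $\eta_\alpha|_{Y_b}$ are square integrable, so they are holomorphic on the compactification of $Y_b$.
Riemann's bilinear relation then expresses the integrals through their periods.
The $\eta_\alpha$ are closed on $Y$, because on a dense open set they are locally $\partial$ of pluriharmonic functions.
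Their periods on $Y_b$ are therefore locally constant in $b$.
Since $B$ is connected, the lemma follows.
\end{proof}

By a \emph{test map} over $b$ we mean a $\rho$-equivariant, locally Lipschitz map to $\Delta$, defined on the inverse image of $C_b$ in $\tilde X$, which is locally constant near the punctures.
Its energy is computed on $C'_b$.

\begin{lem}\label{lem:min}
Every test map $v$ over $b$ has energy at least $E(b)$.
\end{lem}
\begin{proof}
Identify a neighborhood of a puncture of $C'_b$ with a half-cylinder with coordinates $(s,\theta)$, $s\ge0$, on which $v$ is constant.
Its value $P$ on a chosen lift of the half-cylinder is fixed by the local monodromy.
Hence $\varphi=d(f,P)$ is a function on the half-cylinder, and $|d\varphi|\le|df|$.
Since the energy of $f$ is finite, the Cauchy--Schwarz inequality gives
\[
 \int\varphi(s,\theta)^2\,d\theta=o(s)\qquad(s\to\infty).
\]

For large $L$ we modify $v$ near each puncture.
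For $s\ge2L$ put $v_L=f$.
For $L\le s\le2L$ let $v_L$ be the point at the fraction $(s-L)/L$ of the geodesic from $P$ to $f$.
Geodesic contraction towards $P$ does not increase distances, so $|dv_L|\le|df|+\varphi/L$ on this annulus.
The energy of $v_L$ on the annulus therefore tends to $0$ as $L\to\infty$.

The maps $v_L$ and $f$ agree outside the compact subsurface $\{s\le2L\}$.
A harmonic map to a CAT(0) space minimizes the energy among equivariant maps with the same boundary values, because the distance between two harmonic maps is subharmonic \cite{KS}.
Comparing the two energies on the subsurface and letting $L\to\infty$ gives the claim.
\end{proof}

\begin{prop}\label{prop:fiber}
In either case {\rm(A)} or {\rm(B)}, condition \eqref{eq:hyp} implies that $\rho(\Gamma'\cap F_j)$ is bounded.
\end{prop}
\begin{proof}
Consider the components of the inverse images in $\tilde X$ of the pairs of pants $\Pi_g\subset C_{b_1}$.
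The stabilizer of such a component in $\Gamma'$ has the form $\Gamma'\cap\gamma H_g\gamma^{-1}$.
By \eqref{eq:hyp} we can assign to each component, $\Gamma'$-equivariantly, a point of $\Delta$ fixed by its stabilizer.
There are finitely many $\Gamma'$-orbits of pairs of adjacent components.
So the distance between the points assigned to adjacent components is at most some number $D$.

Now pass to $C_{b_\delta}$, which is $C_{b_1}$ with cylinders of length $\log(1/\delta)$ inserted.
Map each lifted pair of pants to its assigned point.
Map each lifted cylinder to the geodesic joining the points of its two neighbors, at constant speed in the length coordinate.
The stabilizer of the lifted cylinder fixes both points, so this is a test map over $b_\delta$.
Its energy is at most
\[
 \frac{c'D^2}{\log(1/\delta)},
\]
where $c'$ depends only on $j$ and on the degree of $X'\to X_j$.

For $b$ close to $b_\delta$ there is a $2$-quasiconformal diffeomorphism $C_b\to C_{b_\delta}$ close to the identity.
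Composition with it gives a test map over $b$ with at most twice the energy.
Choose such a $b$ with $E(b)=E_0$.
By Lemma~\ref{lem:min} we get $E_0\le2c'D^2/\log(1/\delta)$ for every $\delta$, so $E_0=0$.

Thus, for some $b$, the map $f$ is constant on each component of the inverse image of $C_b$.
The group $\Gamma'\cap F_j$ preserves such a component, and so it fixes a point of $\Delta$.
\end{proof}

\subsection{The boundedness theorem}
We recall two consequences of Burnside's theorem.
A semisimple group of matrices over a local field of characteristic zero is bounded if its traces are bounded.
Over a $p$-adic field, a finitely generated group of matrices is bounded if and only if all its eigenvalues have absolute value one.
For the second statement, apply the first to the diagonal blocks of a block triangular form, and rescale the other blocks of the generators.

\begin{thm}\label{thm:bounded}
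Let $k$ be a finite extension of $\Q_p$.
\begin{itemize}
\item[\rm(1)] Let $\rho:\Gamma_j\to\GL_N(k)$ be a representation. If $\rho(H_g)$ is bounded for all games $g$ of $\T_j$, then $\rho(F_j)$ is bounded.
\item[\rm(2)] A representation $\Gamma_n\to\GL_N(k)$ is bounded if it is bounded on all boundary subgroups.
\item[\rm(3)] A semisimple representation $\Gamma_n\to\GL_N(\C)$ is bounded if it is bounded on all boundary subgroups.
\end{itemize}
\end{thm}
\begin{proof}
(1) Since $F_j$ and the $H_g$ are finitely generated, we may replace $\rho$ by its semisimplification.
The identity component $G^\circ$ of the Zariski closure of the image is then reductive, and after enlarging $k$ it is split.
Put $\Gamma'=\rho^{-1}(G^\circ(k))$.
Condition \eqref{eq:hyp} holds, since conjugates of bounded groups are bounded.

There is a central isogeny $G^\circ\to T\times\prod_aG_a$, where $T$ is a split torus and the $G_a$ are split simple adjoint groups.
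A subgroup of $G^\circ(k)$ is bounded if its images in all the factors are bounded.
Case (B) of Proposition~\ref{prop:fiber} shows that $\Gamma'\cap F_j$ has bounded image in each $G_a(k)$.
For a character $\chi$ of $T$, apply case (A) to the representation $\gamma\mapsto|\chi(\rho(\gamma))|\in\GL_1(\C)$.
It shows that the image in $T(k)$ is bounded as well.
Hence $\rho(\Gamma'\cap F_j)$ is bounded, and it has finite index in $\rho(F_j)$.

(2) Apply (1) to the restrictions to $\Gamma_2,\dots,\Gamma_n$ and use \eqref{eq:semi}.

(3) We show by induction on $n$ that, for any complex representation $\rho$ which is bounded on the boundary subgroups, all eigenvalues have absolute value one.
This is clear for $n=1$.
For the inductive step we may assume that $\rho$ is semisimple, and then $\rho(F_n)$ is bounded by case (A) of Proposition~\ref{prop:fiber}.
Write $\gamma\in\Gamma_n$ as $\phi\gamma'$ with $\phi\in F_n$ and $\gamma'\in\Gamma_{n-1}$.
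Then $\gamma^r\in F_n\gamma'^{\,r}$ for all $r\in\Z$.
By induction $\|\rho(\gamma')^r\|$ grows at most polynomially in $|r|$, and so does $\|\rho(\gamma)^r\|$.
This proves the claim.
The traces are therefore bounded, which gives (3).
\end{proof}

\section{Representations of the pure braid group}\label{sec:braid}
\subsection{Integrality}
The next lemma is a standard specialization argument.

\begin{lem}\label{lem:spec}
Let $S\subset R$ be finitely generated integral domains over $\Z$ of characteristic zero.
Let $\lambda$ be a unit of $R$ which is not integral over $S$.
Then there are a finite extension $k$ of some $\Q_p$ and a homomorphism $\psi:R\to k$ such that $|\psi(s)|\le1$ for all $s\in S$ and $|\psi(\lambda)|>1$.
\end{lem}
\begin{proof}
The element $\lambda^{-1}$ is not a unit of $S'=S[\lambda^{-1}]$, so it lies in a maximal ideal $\mathfrak m$.
The field $S'/\mathfrak m$ is finite, of characteristic $p$ say.
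There is a non-zero $a\in S'$ such that every homomorphism $S'\to\overline{\Q}_p$ which does not kill $a$ extends to $R$.

Take a prime ideal $\mathfrak p\subset\mathfrak m$ which is maximal subject to $pa\notin\mathfrak p$.
Every non-zero prime of the local domain $(S'/\mathfrak p)_{\mathfrak m}$ contains $pa$, and this domain is not a field. So it has dimension one.
Its characteristic is zero, and hence its fraction field is a number field.
A place of this field centered at $\mathfrak m$ gives a homomorphism $S'\to\overline{\Z}_p$ which does not kill $a$ and sends $\lambda^{-1}$ into the maximal ideal.
Extend it to $R$.
The image lies in a finite extension of $\Q_p$, because $R$ is finitely generated.
\end{proof}

\begin{thm}\label{thm:int}
Let $\rho$ be a finite-dimensional representation of $\Gamma_n$ over a field of characteristic zero.
Let $S_\rho$ be the ring generated by the coefficients of the characteristic polynomials of the $\rho(h)$, where $h$ runs over the boundary subgroups.
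Then every eigenvalue of every $\rho(\gamma)$, $\gamma\in\Gamma_n$, is integral over $S_\rho$.
\end{thm}
\begin{proof}
The ring $S_\rho$ is finitely generated.
Indeed, the contribution of each boundary subgroup is a quotient of the ring of invariants over $\Z$ of finitely many matrices, which is finitely generated (see \cite{Do}).

Suppose that an eigenvalue $\lambda$ of $\rho(\gamma)$ is not integral over $S_\rho$.
Let $R$ be generated by $\lambda^{\pm1}$ and the matrix entries of $\rho$, and take $\psi$ as in Lemma~\ref{lem:spec}.
On each boundary subgroup the eigenvalues of $\psi\circ\rho$, and their inverses, are $p$-adic integers.
So $\psi\circ\rho$ is bounded on the boundary subgroups, and it is bounded by Theorem~\ref{thm:bounded}\,(2).
But it has the eigenvalue $\psi(\lambda)$, of absolute value greater than one.
\end{proof}

Write $\mathfrak X_N(\Gamma)=\Hom(\Gamma,\GL_N(\C))/\!/\GL_N(\C)$ for the character variety, with its reduced structure.

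\begin{cor}
The restriction morphism
\[
 \mathfrak X_N(\Gamma_n)\longrightarrow\mathfrak X_N(H_0)\times\prod_g\mathfrak X_N(H_g)
\]
is finite.
\end{cor}
\begin{proof}
The coordinate ring of $\mathfrak X_N(\Gamma_n)$ is generated by finitely many traces.
Apply Theorem~\ref{thm:int} to the generic point of each irreducible component of $\Hom(\Gamma_n,\GL_N(\C))$.
It gives, for each trace, a monic equation on each component.
The product of these equations holds everywhere.
\end{proof}

\subsection{Finite monodromy and finite orbits}
\begin{cor}
A semisimple representation $\rho:\Gamma_n\to\GL_N(\C)$ has finite image if and only if all boundary subgroups have finite image.
\end{cor}
\begin{proof}
Suppose that the boundary subgroups have finite image.
By Theorem~\ref{thm:int} the eigenvalues of $\rho$ are algebraic integers.
By Theorem~\ref{thm:bounded}\,(3), applied to the conjugates of $\rho$ under $\mathrm{Aut}(\C)$, all their conjugates have absolute value one.
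So they are roots of unity.
They have degree at most $N$ over a finitely generated field, and hence bounded order.
Thus $\rho$ has finitely many traces, and Burnside's theorem shows that its image is finite.
\end{proof}

In particular, all solutions of \eqref{eq:KZ} are algebraic if and only if its monodromy is semisimple and finite on the boundary subgroups.

\begin{cor}
Let $W$ be an irreducible complex representation of $F_j$ whose orbit $\{W_1,\dots,W_m\}$ under the pure braid group is finite.
Then all eigenvalues of $W$ are integral over the ring generated by the coefficients of the characteristic polynomials of the $W_a(h)$, where $1\le a\le m$ and $h$ runs over the groups $H_g\subset F_j$.
\end{cor}
\begin{proof}
By Schur's lemma, $\End(W)$ extends to the stabilizer of $W$ in $\Gamma_j$.
The induced representation $\rho$ of $\Gamma_j$ restricts on $F_j$ to $\bigoplus_a\End(W_a)$.
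Argue as in the proof of Theorem~\ref{thm:int}, with a ring $R$ over which $\rho$, the $W_a$ and this isomorphism are defined.
After a specialization $\psi$ which makes the $W_a$ bounded on the $H_g$, Theorem~\ref{thm:bounded}\,(1) shows that $\rho(F_j)$ is bounded.
So the ratios of the eigenvalues of each $W(\gamma)$ have absolute value one.
The same holds for $\det W(\gamma)$, since the conjugates of the $H_g$ generate $F_j$.
Hence all eigenvalues have absolute value one, and Lemma~\ref{lem:spec} gives the claim.
\end{proof}

\section{Rigidity of KZ-type equations}\label{sec:KZ}
\subsection{The finiteness theorem}
Let $Z_N$ be the affine variety of all tuples $(A_{ij})$ of $N\times N$ matrices satisfying the integrability condition.
The points of $Z_N/\!/\GL_N$ are the isomorphism classes of semisimple KZ-type equations of rank $N$.
By \cite{Pr}, its coordinate ring $\mathcal O$ is a finitely generated graded algebra, generated by the traces of the words in the $A_{ij}$.
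Let $\mathcal O_\partial\subset\mathcal O$ be generated by the traces of the powers of $A_{01}$ and, for each game $g=(I,J,j)$, the traces of the words in $A_{I,j}$ and $A_{J,j}$.

\begin{lem}\label{lem:nil}
If all homogeneous elements of positive degree in $\mathcal O_\partial$ vanish at $\M$, then so do all those in $\mathcal O$.
\end{lem}
\begin{proof}
The hypothesis says that $A_{01}$ is nilpotent and that each pair $(A_{I,j},A_{J,j})$ is strictly upper triangular in some basis.
For $s\in\C$ let $\rho_s$ be the monodromy, at a fixed base point, of the equation with the matrices $sA_{ij}$.
Its boundary systems have unipotent monodromy.
By Lemma~\ref{lem:limit} and the remark after it, $\rho_s$ is unipotent on every boundary subgroup, so $S_{\rho_s}=\Z$.
By Theorem~\ref{thm:int}, $\tr\rho_s(\gamma)$ is an algebraic integer for all $s$ and $\gamma$.
It is also continuous in $s$, and therefore equal to $\tr\rho_0(\gamma)=N$.

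Let $\gamma_{ij}$ be a loop around $x_i=x_j$, so that $\rho_s(\gamma_{ij})=1+2\pi\sqrt{-1}\,sA_{ij}+O(s^2)$.
Expanding the product below in two ways, we obtain for $r\ge1$
\[
 0=\tr\prod_{\nu=1}^r\bigl(\rho_s(\gamma_{i_\nu j_\nu})-1\bigr)
 =(2\pi\sqrt{-1}\,s)^r\tr\bigl(A_{i_1j_1}\cdots A_{i_rj_r}\bigr)+O(s^{r+1}).
\]
Hence every non-empty word has trace zero.
\end{proof}

\begin{thm}\label{thm:KZ}
The algebra $\mathcal O$ is a finitely generated module over $\mathcal O_\partial$.
In particular, up to isomorphism, only finitely many semisimple KZ-type equations have given eigenvalues of $A_{01}$ and given semisimplified boundary systems $\N_g$.
\end{thm}
\begin{proof}
Let $\mathfrak a\subset\mathcal O$ be the ideal generated by the homogeneous elements of positive degree in $\mathcal O_\partial$.
By Lemma~\ref{lem:nil} and the Nullstellensatz, $\mathcal O/\mathfrak a$ is finite-dimensional.
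By induction on the degree, homogeneous lifts of a basis of $\mathcal O/\mathfrak a$ generate $\mathcal O$ over $\mathcal O_\partial$.
\end{proof}

\begin{rem}
{\rm i)} No game can be omitted.
Given $g=(I,J,j)$, choose $a\in I$ and $b\in J$.
Let $A_{ab}$, $A_{aj}$ and $A_{bj}$ be any matrices with sum zero, and put all other $A_{i\nu}$ equal to zero.
The integrability condition holds.
The matrix $A_{01}$ and the boundary systems other than $\N_g$ depend, up to conjugacy, only on the conjugacy classes of these three matrices.
For $N=3$ and generic classes there is a two-dimensional family of irreducible triples with the same classes.

{\rm ii)} The finite ambiguity does occur.
In a direct sum of two generic equations of rank one, exchanging the two eigenvalues of $A_{01}$ changes the equation but not the data in Theorem~\ref{thm:KZ}.
\end{rem}

\subsection{Accessory parameters}
Suppose that $\M$ is semisimple and that all its residues $A_K$ are diagonalizable.
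The equations with these two properties and with the same spectra as $\M$ form a closed subvariety $\mathfrak M\subset Z_N/\!/\GL_N$.
We call $\dim_{\M}\mathfrak M$ the \emph{number of accessory parameters} of $\M$, and we call $\M$ \emph{rigid} if it is zero.

For a boundary equation $\N$, let $\mathfrak M(\N)$ be the variety of semisimple systems whose three residues are conjugate to those of $\N$.
If $\N$ has rank $d$, and $m_{c,1},m_{c,2},\dots$ are the multiplicities of the eigenvalues of its residue at $c\in\{0,1,\infty\}$, then
\[
 \idx\N=\sum_{c,\nu}m_{c,\nu}^2-d^2 .
\]
If $\N$ is irreducible, then $\mathfrak M(\N)$ has dimension $2-\idx\N$ at $\N$, and it is a single point when $\idx\N=2$ (see \cite{Ka,CB}).

\begin{thm}\label{thm:rigid}
Let $\M$ be semisimple with diagonalizable residues.
\begin{itemize}
\item[\rm(1)] One has $\dim\mathfrak M\le\sum_{g,\lambda}\dim\mathfrak M(\N_{g,\lambda})$.
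\item[\rm(2)] If all $\N_{g,\lambda}$ are irreducible, then $\M$ has at most
\[
 \sum_{g,\lambda}\,(2-\idx\N_{g,\lambda})
\]
accessory parameters.
\item[\rm(3)] If moreover $\idx\N_{g,\lambda}=2$ for all $g$ and $\lambda$, then $\mathfrak M$ is a finite set. In particular $\M$ is rigid.
\end{itemize}
\end{thm}
\begin{proof}
For all equations in $\mathfrak M$, the projection $e_{g,\lambda}$ onto the simultaneous eigenspace $\lambda$ is given by the same polynomial in the $A_K$, $K\in\mathcal C_g$.
So the functions $\tr(e_{g,\lambda}w)$, where $w$ is a word in $A_{I,j}$ and $A_{J,j}$, are regular on $\mathfrak M$.
The spectra fix the conjugacy classes of the residues of the boundary equations.
These functions therefore define a morphism
\[
 \mathfrak M\longrightarrow\prod_{g,\lambda}\mathfrak M(\N_{g,\lambda}).
\]
A point of the target determines the semisimplification of every $\N_g$, and the eigenvalues of $A_{01}$ are part of the spectra.
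By Theorem~\ref{thm:KZ} the fibers of the morphism are finite.
All three assertions follow.
\end{proof}

The tournaments $\T_j$ and the order of the points are arbitrary, so one may use the choice which gives the smallest bound.

\subsection{Example: the equation for $F_{p,q,r}$}
We use the notation and the list of simultaneous eigenvalues in \cite[\S5.2]{MO}.
There $n=3$ and $(x_0,\dots,x_4)=(x,y,1,0,\infty)$, and the parameters are taken to be generic.
Introduce the points in the order $x_3,x_2,x_1,x_0$, and use the games
\[
 (\{3\},\{2\},1),\qquad(\{3\},\{1\},0),\qquad(\{1,3\},\{2\},0).
\]
They belong to the lines $x_0=x_4$, $x_2=x_4$ and $x_1=x_3$, which are three consecutive sides of the hexagon of \cite{MO}.
The boundary equations of rank greater than one are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
eigenspace & number & rank $d$ & spectral type\\ \hline
$A_{04}=\alpha_i$ & $p$ & $q+r$ & $(d-1)1,\ 1^d,\ 1^d$\\
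$A_{24}=\gamma'_k$ & $r$ & $p+q$ & $(d-1)1,\ 1^d,\ 1^d$\\
$A_{13}=\beta'_j$ & $q$ & $p+r$ & $(d-1)1,\ 1^d,\ 1^d$\\ \hline
\end{tabular}
\end{center}
These are generalized hypergeometric equations. They are irreducible for generic parameters and have index $2$.
By Theorem~\ref{thm:rigid}\,(3) the KZ-type equation is rigid.
By contrast, the ordinary differential equation in $x$ has $2(q-1)(r-1)(q+r+1)$ accessory parameters.

\subsection{Example: the symmetric group}
Let $V$ be an irreducible representation of the symmetric group on $\{0,\dots,n\}$.
Let $A_{ij}$ be $\kappa\ne0$ times the action of the transposition $(i\,j)$.
These equations are the components of the KZ equations for tensor powers of the vector representation of a general linear Lie algebra.

Use the pairs \eqref{eq:pairs}.
The family $\mathcal C_g$ is then a chain of subsets whose size increases by one at each step, except for one step where it increases by two.
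The eigenvalue of $A_K$ is $\kappa$ times the sum of the contents of a Young diagram.
A simultaneous eigenvalue of $(A_K)_{K\in\mathcal C_g}$ thus determines a chain of diagrams in which only one intermediate diagram is unspecified.
By Young's seminormal form, the eigenspace has dimension one or two, and in the second case the boundary equation is irreducible.
An irreducible system of rank two with three singular points has index $2$.
Theorem~\ref{thm:rigid}\,(3) therefore shows that these equations are rigid for every $n$ and every $V$.
No symmetry under permutations of the points is imposed on their deformations.

\end{document}
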